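\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Gt}{\widetilde G}
\newcommand{\At}{\widetilde A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Correlation Clustering under Every Symmetric Norm:\\
When Graph Sketches Match Classical Algorithms, and When They Cannot}
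\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna and Putterman showed that a linear sketch of $\Ot(n)$ bits suffices to run any classical approximation algorithm for correlation clustering at almost no loss. Their theorem concerns the total number of disagreements. We determine how far it extends when the objective is an arbitrary symmetric norm of the vector of per-vertex disagreements.

For the $\ell_p$ norm, a sketch of $n\cdot O(1/\eps)^{p+3}\log^3 n$ bits yields, in polynomial time, a simple graph on which \emph{every} clustering has its original cost up to a factor $1\pm\eps$. The rate $\eps^{-p}$ is optimal, even for insertion-only streaming algorithms with unlimited running time. For general norms we prove a dichotomy: $n^{o(1)}$ bits per vertex suffice for all fixed $\eps$ if and only if the norm has no long plateau on indicator vectors. For the min-max objective, where a loss is unavoidable, we find it exactly: $\Ot(n)$ bits give a $(2+\eps)$-approximation, with exponential-time recovery, while a $(2-\eps)$-approximation in one pass needs $\Omega(n^2)$ bits.

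The upper bounds de-sparsify the signed difference between the graph and a coarse clustering. One consequence is a polynomial-time, single-pass $(5+o(1))$-approximation in dynamic streams for every fixed $\ell_p$ norm, which inherits any future classical improvement.
\end{abstract}

\section{Introduction}

In correlation clustering~\cite{BBC04}, we partition the vertices of a simple graph $G=(V,E)$ so that few pairs are in \emph{disagreement}. A pair disagrees if it is an edge between two clusters or a non-edge inside one. The disagreements of a clustering $\cC$ at a vertex $v$ number
\[
\dis_G(\cC)_v=|N[v]\sd C(v)|,
\]
where $N[v]$ is the closed neighborhood of $v$ and $C(v)$ is its cluster. The classical objective is half the $\ell_1$ norm of this vector. Puleo and Milenkovic~\cite{PM16} proposed minimizing other norms of it, so that the errors are not concentrated on a few vertices. These \emph{local objectives} include the $\ell_p$ norms, the sum $\Top_k$ of the $k$ largest entries, and the min-max objective $\ell_\infty$.

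\subsection{Local Objectives and Graph Sketches}

Assadi, Khanna and Putterman~\cite{AKP25} asked whether progress on classical algorithms can be transferred to sublinear models as a black box. For $\ell_1$ they proved that it can, through \emph{de-sparsification}: from a linear sketch of $\Ot(n)$ bits they build a simple graph with the same number of edges as $G$ and nearly the same cuts. Any classical algorithm can then be run on that graph.

This relies on an identity expressing the $\ell_1$ cost through cut values~\cite{ACGMW15,BCMT23}. Other norms have no such identity. Take two cliques of size $n/2$ and join them by $m\ll\eps n$ edges, arranged either as a star or as a matching. The two graphs have equally many edges, and all their cuts agree within $1\pm\eps$. Yet the $\ell_2$ cost of the two-clique clustering is about $m$ in the first graph and $\sqrt{2m}$ in the second. So the question of~\cite{AKP25} has to be asked again:

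\begin{quote}
\emph{For which objectives can a small sketch stand in for the graph, and what is lost when it cannot?}
\end{quote}

For a norm $F$, call a simple graph $\Gt$ on $V$ an \emph{$(F,\eps)$-proxy} for $G$ if
\[
F\big(\dis_{\Gt}(\cC)-\dis_G(\cC)\big)\le \eps\cdot F\big(\dis_G(\cC)\big)\qquad\text{for every clustering }\cC .
\]
By the triangle inequality, an $\alpha$-approximate clustering of $\Gt$ is an $\alpha\frac{1+\eps}{1-\eps}$-approximate clustering of $G$. Our first result gives the space needed for this in the $\ell_p$ norms.

\begin{result}\label{res:lp}
Let $1\le p<\infty$ and $0<\eps\le1/24$.
\begin{itemize}
\item[(a)] There is a linear sketch of $n\cdot O(1/\eps)^{p+3}\log^3 n$ bits from which an $(\ell_p,\eps)$-proxy is recovered in polynomial time with high probability.
\item[(b)] Every single-pass algorithm that outputs a $(1+\eps)$-approximate $\ell_p$ clustering needs $\Omega\big(\eps^2 n\cdot\min\{n,(24\eps)^{-p}\}\big)$ bits, even in insertion-only streams and with unlimited time.
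\end{itemize}
\end{result}

For a small fixed $\eps$, then, $\Ot(n)$ bits suffice exactly when $p=O(\log\log n)$.

\subsection{Which Norms Can Be Sketched Without Loss?}

A norm on $\R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Let $f(j)$ be its value on a vector with $j$ ones and $n-j$ zeros. Define the \emph{plateau length}
\[
\varphi(F)=\max\{\,b\in\mathbb N:\ f(jb)\le 1.1\,f(j)\ \text{ for some integer } 1\le j\le n/b\,\}.
\]
For example, $\varphi(\ell_p)=\min\{n,\lfloor 1.1^p\rfloor\}$, $\varphi(\Top_k)=\Theta(n/k)$ and $\varphi(\ell_\infty)=n$. This one number decides whether sketching is lossless. A \emph{vertex-incidence} sketch is one that stores linear measurements of each neighborhood separately.

\begin{result}\label{res:dichotomy}
For any sequence of symmetric norms $F_n$ on $\R^n$, the following are equivalent.
\begin{itemize}
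\item[(i)] $\varphi(F_n)=n^{o(1)}$.
\item[(ii)] For every fixed $\eps>0$, a vertex-incidence sketch with $n^{o(1)}$ bits per vertex yields an $(F_n,\eps)$-proxy in polynomial time with high probability.
\item[(iii)] Some vertex-incidence sketch with $n^{o(1)}$ bits per vertex yields a $1.1$-approximate clustering with probability $2/3$, given unlimited time.
\end{itemize}
For $\Top_k$ and any fixed $\eps\le 0.1$, the single-pass space complexity of a $(1+\eps)$-approximation is $\widetilde\Theta(n^2/k)$.
\end{result}

The min-max objective is the extreme case on the lossy side. Cao, Roche and Su~\cite{CRS25} gave a single-pass $(3+\eps)$-approximation for it in $\Ot(n)$ space. We determine the best ratio attainable in this space.

\begin{result}\label{res:minmax}
A linear sketch of $\Ot(n/\eps^4)$ bits yields a $(2+\eps)$-approximate min-max clustering with high probability, in exponential time. For $n\ge\Omega(1/\eps^2)$, every single-pass $(2-\eps)$-approximation needs $\Omega(\eps^3n^2)$ bits, even in insertion-only streams.
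\end{result}

\subsection{Implications for Sublinear Algorithms}

Let $\alpha_p$ be the ratio of any polynomial-time algorithm for $\ell_p$ correlation clustering. Kalhan, Makarychev and Zhou~\cite{KMZ19} showed that one can take $\alpha_p=5$ for every $p$.

\begin{corollary}\label{cor:models}
For every fixed $p\ge1$, an $(\alpha_p+o(1))$-approximate $\ell_p$ clustering can be found in polynomial time, with high probability,
\begin{itemize}
\item[(a)] in one pass over a dynamic stream, storing $\Ot(n)$ bits during the pass;
\item[(b)] by $k$ machines that share the edges, with $\Ot(nk)$ bits of communication;
\item[(c)] in $O(1)$ rounds of Massively Parallel Computation (MPC), with $\Ot(n)$ bits sent and received per machine.
\end{itemize}
\end{corollary}

The case $p=1$ is due to~\cite{AKP25}. For $1<p<\infty$ we know of no earlier single-pass or constant-round algorithm with these ratios.

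\begin{remark}
\emph{We do not improve any polynomial-time classical approximation ratio. As in~\cite{AKP25}, the space bounds apply to the sketch and not to the computation that follows it. Whether the factor $2+\eps$ of Result~\ref{res:minmax} can be obtained from a sketch in polynomial time is not settled here.}
\end{remark}

\subsection{Our Techniques}

No small sketch preserves the cost of every vertex in every clustering, since a cluster can be tailored to the exact neighborhood of one vertex. Our proofs measure how often such tailoring can happen.

We first recover a coarse clustering $\cR$ that is a constant-factor approximation for all norms at once. By linearity we can subtract $\cR$ from the sketch, leaving a signed matrix of disagreements. We approximate this matrix spectrally, with each row normalized by its own number of disagreements instead of its degree. A convex program followed by randomized rounding, as in~\cite{AKP25}, turns the approximation into a simple graph.

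Now consider any cluster $C$. It differs from a cluster of $\cR$, or from the empty set, in a number of vertices bounded by the cost of its \emph{cheapest} member, counting costs under both clusterings. It follows that tailoring affects at most a $1/\kappa$ fraction of $C$, where $\kappa$ is roughly the sketch size per vertex, and that each affected vertex is off by no more than a constant times what every member of $C$ pays. The error is therefore dominated by every $\kappa$-th entry of the sorted cost vector. That is negligible unless the norm has a plateau. On a plateau, a few vertices determine the objective, and our lower bound hides their identity until the end of the stream.

\subsection{Related Work}

For $\ell_p$ objectives, the classical ratio was improved from $48$~\cite{PM16} to $7$~\cite{CGS17} and then $5$~\cite{KMZ19}. For min-max it was improved further to $4$~\cite{HIA24} and $3+\eps$~\cite{CRS25}. For $\ell_1$, Azizeddin and Kipouridis~\cite{AK26} recently went slightly below $4/3$.

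Davies, Moseley and Newman~\cite{DMN24} showed that one clustering can be a constant-factor approximation for all $\ell_p$ norms. Cao, Li and Ye~\cite{CLY24} extended this to all symmetric norms and to MPC, with constants much larger than $5$. Our coarse clustering is a statement of this kind. We prove it directly because we need it from a linear sketch; the construction is a variant of the decompositions in~\cite{CLMNP21,AW22}. Approximating a matrix spectrally by sampling its entries goes back to~\cite{AM07}. A characterization of the streaming complexity of symmetric norms of a frequency vector, a different problem, appears in~\cite{BBCKY17}.

\section{Preliminaries}

\paragraph{Notation.} We write $n=|V|$, $N(v)$ for the open neighborhood, $n_v=|N[v]|$, and $A$ for the adjacency matrix of $G$. Row $v$ of a matrix $X$ is $X_v$, its spectral norm is $\|X\|$, and $\one_S$ is the indicator vector of $S$. ``With high probability'' means with probability $1-1/\mathrm{poly}(n)$. The notation $\Ot$ hides powers of $\log n$.

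\subsection{Symmetric Norms}

Symmetric norms are monotone in the absolute values of the coordinates. We also use the following consequence of Birkhoff's theorem.

\begin{proposition}\label{prop:birkhoff}
If $W$ is a nonnegative $n\times n$ matrix whose row and column sums are at most $L$, then $F(Wx)\le L\cdot F(x)$ for every symmetric norm $F$ and every $x\ge0$.
\end{proposition}

\begin{definition}
For $x\ge0$ with sorted entries $x_{(1)}\ge x_{(2)}\ge\cdots$ and an integer $\kappa\ge1$, the \textbf{thinning} of $x$ is $\Theta_\kappa x=(x_{(\kappa)},x_{(2\kappa)},\dots)$, padded with zeros to length $n$. Set
\[
\sigma_\kappa(F)=\max_{x\ge0,\ x\neq0}F(\Theta_\kappa x)/F(x).
\]
\end{definition}

\subsection{Graph Sketches}

A linear sketch~\cite{AGM12} applies a random linear map, chosen independently of $G$, to the indicator vector of $E$. All our sketches are vertex-incidence sketches and include the degrees. We use three standard tools.

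\begin{proposition}[\cite{AMS99}]\label{prop:ams}
For $\eta,\beta\in(0,1)$ there is a random linear map with $O(\eta^{-2}\log(1/\beta))$ rows, built from $4$-wise independent signs, from which $\|z\|_2^2$ can be estimated within a factor $1\pm\eta$ with probability $1-\beta$, for any fixed $z\in\R^n$.
\end{proposition}

A \emph{distance sketch} applies one such map to every vector $\one_{N(u)}$. By linearity it estimates $|N[u]\sd N[w]|$, and also $|N[u]\sd S|$ for any set $S$ chosen independently of the map. With $O(\log^2 n)$ bits per vertex, polynomially many such quantities $x$ all receive estimates in $[x,2x]$ with high probability. Distance sketches have this accuracy unless we say otherwise.

\begin{proposition}[Sparse recovery]\label{prop:sparse}
There are $O(s)$ explicit linear measurements of $O(\log n)$ bits each from which every $z\in\{0,\pm1\}^n$ with at most $s$ nonzero entries is recovered in polynomial time.
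\end{proposition}

One can use the Reed--Solomon syndrome modulo an odd prime larger than $n$.

\begin{proposition}[cf.~\cite{Tro12}]\label{prop:bernstein}
Let $q=\lceil10\log_2 n\rceil$ and $t\ge q$. Let $Z_i$ be $2q$-wise independent, mean-zero, symmetric random matrices of dimension at most $n$, with $\|Z_i\|\le1/t$ and $\|\sum_i\E Z_i^2\|\le1/t$. Then $\|\sum_iZ_i\|=O(\sqrt{\log n/t})$ with probability at least $1-n^{-10}$.
\end{proposition}

\begin{proof}
Put $Z=\sum_iZ_i$. Under full independence, the matrix Bernstein inequality gives $\Pr[\|Z\|\ge x]\le2n\exp(-tx^2/(2+2x/3))$. Integrating, $(\E\operatorname{tr}Z^{2q})^{1/2q}=O(\sqrt{q/t})$. The left side depends only on the joint laws of $2q$ summands, so the bound also holds under $2q$-wise independence. Apply Markov's inequality to $\operatorname{tr}Z^{2q}\ge\|Z\|^{2q}$.
\end{proof}

\section{De-sparsification for All Norms}\label{sec:upper}

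The upper bounds of Results~\ref{res:lp} and~\ref{res:dichotomy} come from one theorem, in which neither the sketch nor the recovered graph depends on the norm.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. For every integer $\kappa\ge1$ and every $\eps\in(0,1)$, there is a vertex-incidence sketch with $O(\kappa\eps^{-3}\log^3n)$ bits per vertex and a seed of $O(\log^2n)$ bits, from which a simple graph $\Gt$ is recovered in randomized polynomial time. With high probability, $\Gt$ is an $(F,\ \eps+c_0\sigma_\kappa(F))$-proxy for $G$ for all symmetric norms $F$ simultaneously.
\end{theorem}

We may assume $\kappa\eps^{-3}\le n$, since otherwise we can store $G$. The proof has three steps: finding a coarse clustering, de-sparsifying the difference from it, and bounding the error in every clustering.

\subsection{A Coarse Clustering}

\begin{lemma}\label{lem:coarse}
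From two independent distance sketches one computes in polynomial time a clustering $\cR$ such that, with high probability, the vector $D=\dis_G(\cR)$ satisfies
\[
D_v\le10^6\Big(\dis_G(\cC)_v+\frac1{|C(v)|}\sum_{u\in C(v)}\dis_G(\cC)_u\Big)
\]
for every clustering $\cC$ and vertex $v$. Hence $F(D)\le2\cdot10^6\,F(\dis_G(\cC))$ for every symmetric norm $F$.
\end{lemma}

\begin{proof}
The last sentence follows from Proposition~\ref{prop:birkhoff}, since averaging within clusters is doubly stochastic.

\emph{Construction.} The first sketch gives estimates $\est(u,w)$ of $|N[u]\sd N[w]|$. For each $w$, form the candidate
\[
K_w=\{u:\est(u,w)\le n_w/200\}.
\]
The second sketch gives estimates $\est(u,K)$ of $|N[u]\sd K|$ for all vertices $u$ and candidates $K$. Assume that every estimate lies between the true value and twice that value. A candidate $K$ is \emph{valid} if $\est(u,K)\le|K|/40$ for all $u\in K$. Select a maximal family of pairwise disjoint valid candidates, and enlarge each selected $K$ to
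\[
K^+=\{u:\est(u,K)\le|K|/4\}\supseteq K .
\]
These sets are disjoint, because a vertex in two of them would give $|K|+|K'|=|K\sd K'|\le(|K|+|K'|)/4$. Let $\cR$ consist of the sets $K^+$, with all other vertices as singletons.

\emph{We have $D_u\le\deg(u)$ for all $u$.} This is clear for the singletons. At most $|K|^2/40$ edges leave a selected $K$, and each vertex of $K^+\setminus K$ has at least $3|K|/4$ neighbors in $K$. So $|K^+\setminus K|\le|K|/30$. For $u\in K^+$ this gives $D_u\le|K|/4+|K|/30<3|K|/4\le n_u$, and thus $D_u\le\deg(u)$.

\emph{Comparison with $\cC$.} Write $x=\dis_G(\cC)$ and $\eta=10^{-3}$. Let $C=C(v)$, and let $a$ be the average of $x$ on $C$. If $x_v>\eta|C|$ or $a>\eta^2|C|$, then
\[
D_v\le\deg(v)\le x_v+|C|\le x_v+x_v/\eta+a/\eta^2,
\]
and we are done. So suppose $x_v\le\eta|C|$ and $a\le\eta^2|C|$. Call $u\in C$ \emph{good} if $x_u\le\eta|C|$. Two facts follow by counting disagreements:
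\begin{itemize}
\item[(1)] at most $a/\eta\le\eta|C|$ vertices of $C$ are not good;
\item[(2)] at most $2a$ vertices $u\notin C$ have $|N[u]\sd C|\le|C|/2$, since each of them has at least $|C|/2$ neighbors in $C$ and at most $a|C|$ edges leave $C$.
\end{itemize}

We claim that $K_v$ is valid and contains all good vertices. Note that $n_v\in(1\pm\eta)|C|$. A good $u$ has $\est(u,v)\le4\eta|C|\le n_v/200$, so $u\in K_v$. Any $u\in K_v$ has $|N[u]\sd C|\le n_v/200+\eta|C|\le7\eta|C|$. By (1) and (2), $|K_v\sd C|\le2\eta|C|$. Hence $\est(u,K_v)\le18\eta|C|\le|K_v|/40$ for all $u\in K_v$, proving the claim.

By maximality, some selected $K$ meets $K_v$. Passing through the neighborhood of a common vertex gives $|K\sd K_v|\le(|K|+|K_v|)/40$, and in particular $|K_v|\le2|K|$. Every $u\in K_v$ therefore satisfies
\[
|N[u]\sd K|\le(|K|+2|K_v|)/40\le|K|/8 ,
\]
so $K^+$ contains all good vertices, including $v$. Taking $u=v$ also gives $|K\sd C|\le|K|/8+\eta|C|$, whence $|K|\le1.2|C|$. Every $u\in K^+$ then has
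\[
|N[u]\sd C|\le|K|/4+|K|/8+\eta|C|\le|C|/2 .
\]
By (1) and (2), $|K^+\sd C|\le a/\eta+2a$. Thus $D_v=|N[v]\sd K^+|\le x_v+1002a$.
\end{proof}

\subsection{De-sparsifying the Difference}

A third independent distance sketch gives numbers $d_v$ with $D_v\le d_v\le2D_v$. We now condition on $\cR$ and $d$.

\begin{lemma}\label{lem:desparsify}
Let $\delta\in(0,1)$. There is a vertex-incidence sketch with $O(\delta^{-2}\log^3n)$ bits per vertex, chosen independently of $\cR$ and $d$, from which one recovers in polynomial time a simple graph $\Gt$ with the following guarantee. Let $\At$ be its adjacency matrix and $X=A-\At$. With high probability:
\begin{itemize}
\item[(a)] $X_v=0$ whenever $d_v=0$;
\item[(b)] $|X_v\one_K|\le\delta d_v$ for all $v\in V$ and all $K\in\cR\cup\{V\}$;
\item[(c)] $\sum_{v:d_v>0}(X_vz)^2/d_v\le\delta^2\sum_ud_uz_u^2$ for all $z\in\R^V$.
\end{itemize}
\end{lemma}

\begin{proof}
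Let $t=c_1\delta^{-2}\log n$ for a large constant $c_1$. Let $M$ be the adjacency matrix of the disjoint union of cliques on the clusters of $\cR$, and put $B=A-M$. Row $v$ of $B$ has exactly $D_v$ nonzero entries, all equal to $\pm1$.

\emph{The sketch.} Put $L=\lceil\log_2 n\rceil+1$. Draw an $O(\log n)$-wise independent hash function $h$ on unordered pairs, uniform on the multiples of $2^{-L}$ in $[0,1)$. For each $v$ and each $\ell\in\{0,\dots,L\}$, store a $4t$-sparse recovery sketch of $A_v$ restricted to $\{u:h(uv)<2^{-\ell}\}$. Once $\cR$ is known, we subtract the corresponding measurements of $M_v$ and obtain sketches of $B_v$.

Call $v$ \emph{exact} if $d_v<2t$, and set $p_v=1$ in that case. Let $U$ be the set of all other vertices. For $v\in U$, let $p_v$ be the power of two with $t\le p_vd_v<2t$. The restriction of $B_v$ to $\{u:h(uv)<p_v\}$ has fewer than $2t$ nonzero entries in expectation. By Proposition~\ref{prop:bernstein}, applied to this count divided by $2t$, it has at most $4t$ with high probability. We recover all these restrictions.

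We now know $A_{uv}$ for every pair with an exact endpoint, and we set $\At_{uv}=A_{uv}$ for these pairs. This ensures (a). In the rest of the proof, all matrices are indexed by $U$. Put $\Delta=\mathrm{diag}(d_v)$ and
\[
\|Z\|_*=\max\Big\{\|\Delta^{-1/2}Z\Delta^{-1/2}\|,\ \max_{v\in U,\ K\in\cR\cup\{V\}}\frac{|Z_v\one_{K\cap U}|}{d_v}\Big\}.
\]
Both (b) and (c) follow from $\|A-\At\|_*\le\delta$.

\emph{A sparse estimate of $B$.} For $u,v\in U$ put $p_{uv}=\max(p_u,p_v)$, so that $1/p_{uv}\le\min(d_u,d_v)/t$. Let $H_{uv}=B_{uv}/p_{uv}$ if $h(uv)<p_{uv}$, and $H_{uv}=0$ otherwise. The recovered entries determine $H$, and $\E H=B$.

Write $\Delta^{-1/2}(H-B)\Delta^{-1/2}$ as a sum with one term per pair. Each term has norm at most $1/(p_{uv}\sqrt{d_ud_v})\le1/t$. The sum of the expected squares is diagonal, with entry $v$ at most
\[
\sum_u\frac{|B_{uv}|}{p_{uv}d_ud_v}\le\frac{D_v}{td_v}\le\frac1t .
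\]
Likewise, each scalar $(H-B)_v\one_{K\cap U}/d_v$ is a sum of terms bounded by $1/t$, with total variance at most $\sum_u|B_{uv}|/(p_{uv}d_v^2)\le1/t$. Proposition~\ref{prop:bernstein} and a union bound give $\|H-B\|_*\le\delta/4$ with high probability.

\emph{A fractional graph.} Over symmetric matrices $Y$ with zero diagonal and entries in $[0,1]$, consider the convex function
\[
g(Y)=\max\Big\{\frac4\delta\|Y-M-H\|_*,\ \max_{v\in U}\frac1{d_v}\sum_u|Y_{uv}-M_{uv}|\Big\}.
\]
We have $g(A)\le1$. Values and subgradients of $g$ are computable to any precision by eigenvalue computations. So the ellipsoid method~\cite{GLS88} finds, in polynomial time, a matrix $Y$ with $g(Y)\le2$.

\emph{Rounding.} Independently for each pair in $U$, set $\At_{uv}=1$ with probability $Y_{uv}$. Since $M_{uv}\in\{0,1\}$, the variance of this entry is at most $|Y_{uv}-M_{uv}|$. The variances in row $v$ therefore sum to at most $2d_v$. Recall that $d_u\ge2t$ on $U$. In the expansion of $\Delta^{-1/2}(\At-Y)\Delta^{-1/2}$, each term has norm at most $1/t$, and the diagonal variance at $v$ is at most $2d_v/(2td_v)=1/t$. Each scalar $(\At-Y)_v\one_{K\cap U}/d_v$ has terms bounded by $1/t$ and variance at most $2d_v/d_v^2\le1/t$. Hence $\|\At-Y\|_*\le\delta/4$ with high probability, and
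\[
\|A-\At\|_*\le\|B-H\|_*+\|M+H-Y\|_*+\|Y-\At\|_*\le\frac\delta4+\frac\delta2+\frac\delta4=\delta .\qedhere
\]
\end{proof}

\subsection{Bounding the Error in Every Clustering}

The next lemma is deterministic, and it is the heart of the proof.

\begin{lemma}\label{lem:error}
Let $\eps\in(0,1)$, and suppose $\Gt$ satisfies the conclusions of Lemma~\ref{lem:desparsify} with $\delta^2=\eps^3/(2\kappa)$. Then for every clustering $\cC$ and every symmetric norm $F$,
\[
F\big(\dis_{\Gt}(\cC)-\dis_G(\cC)\big)\le\big(9\eps+4\sigma_\kappa(F)\big)\,F(y),\qquad\text{where }y=\dis_G(\cC)+d .
\]
\end{lemma}

\begin{proof}
For $C\in\cC$, let $\mu_C=\min_{u\in C}y_u$.

\emph{Reference sets.} If $\mu_C<|C|/2$, let $K_C$ be the cluster of $\cR$ containing a vertex $u\in C$ with $y_u=\mu_C$. Then $|C\sd K_C|\le\dis_G(\cC)_u+D_u\le\mu_C$. Otherwise let $K_C=\emptyset$. In both cases $T_C=C\sd K_C$ satisfies
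\begin{equation}\label{eq:T}
|T_C|\le\min\{2\mu_C,\,|C|\}.
\end{equation}
If $K_C\ne\emptyset$, then $|C\cap K_C|\ge|C|-|T_C|>|T_C|\ge|K_C\setminus C|$, so $C$ contains more than half of $K_C$. Different clusters thus have different nonempty reference sets. It follows that every vertex lies in at most two of the sets $T_C$.

Call $u\in T_C$ \emph{heavy for $C$} if $d_u>|C|/\eps$. Let $z_C$ be the vector $\one_C-\one_{K_C}$ with its heavy coordinates set to zero. For $v\in C$, let $m_v$ be the number of vertices that are heavy for $C$.

For $v\in C$ we have $\dis_G(\cC)_v=A_v\one_V+|C|-1-2A_v\one_C$, and the same formula holds in $\Gt$. The error at $v$ is therefore $e_v=-X_v\one_V+2X_v\one_C$. The entries of $X$ lie in $\{0,\pm1\}$, so part (b) of Lemma~\ref{lem:desparsify} gives
\begin{equation}\label{eq:e}
|e_v|\le3\delta d_v+2m_v+2|X_vz_C| .
\end{equation}

\emph{Heavy vertices pay for themselves.} Define $W_{vu}=1/|C(v)|$ if $u$ is heavy for $C(v)$, and $W_{vu}=0$ otherwise. By~\eqref{eq:T} its row sums are at most $1$. Its column sums are at most $2$. A vertex $u$ that is heavy for $C$ has $1<\eps d_u/|C|$, so $m\le\eps Wd$ coordinatewise. By Proposition~\ref{prop:birkhoff},
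\begin{equation}\label{eq:m}
F(m)\le2\eps F(d).
\end{equation}

\emph{Few vertices are exceptional.} Call $v\in C$ \emph{exceptional} if $|X_vz_C|>\eps y_v$. If $\mu_C=0$, then $z_C=0$ and $C$ has no exceptional vertex. Otherwise, an exceptional $v$ has $d_v>0$ by part (a), and
\[
\frac{(X_vz_C)^2}{d_v}>\frac{\eps^2y_v^2}{d_v}\ge\eps^2y_v\ge\eps^2\mu_C .
\]
By part (c) and~\eqref{eq:T}, the left sides sum to at most $\delta^2|T_C|\cdot|C|/\eps\le2\delta^2\mu_C|C|/\eps$. So $C$ has at most $2\delta^2|C|/\eps^3=|C|/\kappa$ exceptional vertices.

Set $r_v=\mu_{C(v)}$ if $v$ is exceptional, and $r_v=0$ otherwise. We always have $|X_vz_C|\le|T_C|\le2\mu_C$, so
\begin{equation}\label{eq:r}
|X_vz_C|\le\eps y_v+2r_v\qquad\text{for all }v\in C .
\end{equation}
For every $\tau>0$,
\[
\#\{v:r_v\ge\tau\}\le\sum_{C:\,\mu_C\ge\tau}\frac{|C|}\kappa\le\frac1\kappa\,\#\{u:y_u\ge\tau\}.
\]
Hence $r_{(i)}\le y_{(i\kappa)}$ for $i\le n/\kappa$, and $r_{(i)}=0$ for larger $i$. This gives $F(r)\le F(\Theta_\kappa y)\le\sigma_\kappa(F)F(y)$.

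Combining~\eqref{eq:e},~\eqref{eq:m} and~\eqref{eq:r}, and using $d\le y$ and $\delta\le\eps$,
\[
F(e)\le3\delta F(d)+4\eps F(d)+2\eps F(y)+4\sigma_\kappa(F)F(y)\le\big(9\eps+4\sigma_\kappa(F)\big)F(y).\qedhere
\]
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:main}}

Store the three distance sketches and the sketch of Lemma~\ref{lem:desparsify}, with $\delta^2=\eps^3/(2\kappa)$. This takes $O(\kappa\eps^{-3}\log^3n)$ bits per vertex. The signs and the hash function take $O(\log^2n)$ random bits. By Lemma~\ref{lem:coarse}, the vector $y$ of Lemma~\ref{lem:error} satisfies
\[
F(y)\le F(\dis_G(\cC))+2F(D)\le(1+4\cdot10^6)F(\dis_G(\cC)).
\]
Dividing $\eps$ by an absolute constant proves the theorem. \qed

\section{Lower Bounds}\label{sec:lower}

All our lower bounds use one family of instances. Algorithms may use public randomness, and need only succeed with probability $2/3$.

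Fix positive integers $g$ and $m\le\lambda\le\theta$ with $g(2\lambda+m+5\theta)\le n$. For each $i\in[g]$ there are $m$ \emph{candidates} $v_{i,1},\dots,v_{i,m}$ and a \emph{pool} $P_i$ of $2\lambda$ vertices, arranged in $\lambda$ pairs. There is also a set $Q$ of $5g\theta$ vertices, containing disjoint blocks $Q_1,\dots,Q_g$ of size $\theta$. All remaining vertices are isolated. The stream has two parts.
\begin{itemize}
\item Alice, independently for each $(i,a)$, forms a set $N_{i,a}$ by picking one random vertex from each pair of $P_i$. She joins $v_{i,a}$ to $N_{i,a}$.
\item Bob holds a random index $a\in[m]$. He makes $Q$ a clique, and joins $v_{i,a}$ to $Q_i$ for every $i$.
\end{itemize}

\begin{lemma}\label{lem:lower}
Let $F$ be a symmetric norm. Let $\gamma\in(0,1)$ satisfy $\gamma^2g\lambda\ge8$.
\begin{itemize}
\item[(a)] Every such instance has a clustering whose disagreement vector has $g$ entries equal to $\theta$, at most $3g\lambda$ entries in $[1,\lambda+m]$, another $g\theta$ entries equal to $1$, and zeros elsewhere.
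\item[(b)] If Bob outputs a clustering of cost at most $(\theta+(1-\gamma)\lambda)f(g)$ with probability $2/3$, then Alice's message has at least $\gamma^2g\lambda m/8-2$ bits.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take the clusters $Q$ and $\{v_{i,a}\}\cup N_{i,a}$ for $i\in[g]$, and leave all other vertices as singletons. Each $v_{i,a}$ pays $\theta$. Each other candidate pays $\lambda$. Each pool vertex pays at most $\lambda+m$. Each vertex of a block $Q_i$ pays $1$.

For (b), consider any clustering. Let $C_i$ be the cluster of $v_{i,a}$, and put $h_i=|N_{i,a}\sd(C_i\cap P_i)|\le2\lambda$. We claim that some vertex of $\{v_{i,a}\}\cup Q_i$ pays at least $\theta+h_i$. If $|Q_i\sd(C_i\cap Q)|\ge\theta$, then $v_{i,a}$ does. Otherwise $C_i$ meets $Q_i$ and $|C_i\cap Q|<2\theta$. A vertex of $C_i\cap Q_i$ then pays at least $5g\theta-2\theta\ge\theta+2\lambda$.

These $g$ vertices are distinct. By monotonicity and Proposition~\ref{prop:birkhoff}, the cost is at least $(\theta+\frac1g\sum_ih_i)f(g)$. A successful output therefore satisfies
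\begin{equation}\label{eq:success}
\sum_ih_i\le(1-\gamma)g\lambda .
\end{equation}

Fix the random bits of the protocol so that it still succeeds with probability $2/3$ over the input. Then, with probability at least $1/3$ over Alice's input, at least half of the indices $a$ satisfy~\eqref{eq:success}.

Now fix one possible message. It determines Bob's output for each $a$. Against this fixed output, $\sum_ih_i$ is a sum of $g\lambda$ independent terms, one per pair, each in $[0,2]$ with mean $1$. By Hoeffding's inequality,~\eqref{eq:success} holds with probability at most $e^{-\gamma^2g\lambda/2}$. These events are independent for different $a$. So half of them hold with probability at most
\[
2^me^{-\gamma^2g\lambda m/4}\le e^{-\gamma^2g\lambda m/8}.
\]
A union bound over the $2^s$ messages of $s$ bits gives $2^se^{-\gamma^2g\lambda m/8}\ge1/3$.
\end{proof}

The memory of a single-pass algorithm serves as Alice's message. For a vertex-incidence sketch, it is enough for her to send the sketches of the at most $3g\lambda$ candidates and pool vertices. We also use the trivial bound $\Omega(n)$, valid for every norm and ratio: when $G$ is a perfect matching, the optimum is zero and the output must reveal $G$.

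\begin{theorem}\label{thm:lower}
The following bounds hold for single-pass algorithms in insertion-only streams.
\begin{itemize}
\item[(a)] Suppose $f(jb)\le1.1f(j)$, where $jb\le n$ and $b\ge416$. Then a $1.1$-approximation needs $\Omega(jb^2)$ bits. A vertex-incidence sketch giving this ratio needs $\Omega(b)$ bits at some vertex.
\item[(b)] For $\eps\le1/24$, a $(1+\eps)$-approximation in $\ell_p$ needs $\Omega(\eps^2n\min\{n,(24\eps)^{-p}\})$ bits.
\item[(c)] For $\eps\in(0,1)$ and $n\ge c_2/\eps^2$, with $c_2$ an absolute constant, a $(2-\eps)$-approximation in $\ell_\infty$ needs $\Omega(\eps^3n^2)$ bits.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $g=j$, $m=\lambda=\lfloor b/13\rfloor\ge32$, $\theta=2\lambda$ and $\gamma=1/2$. The instance uses $13j\lambda\le n$ vertices. The vector in Lemma~\ref{lem:lower}(a) has at most $jb$ nonzero entries, each at most $2\lambda$. So $\OPT\le2.2\lambda f(j)$, and $1.1\,\OPT\le2.5\lambda f(j)$. Lemma~\ref{lem:lower}(b) gives $\Omega(j\lambda^2)$ bits in total. For a vertex-incidence sketch, these bits are held by $3j\lambda$ vertices.

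(b) Let $\lambda=\lfloor\min\{\eps n,\frac\eps6(24\eps)^{-p}\}\rfloor$. If $p<2$ or $\lambda<32$, the claimed bound is $O(n)$ and holds trivially. Otherwise take
\[
g=\lfloor\eps n/\lambda\rfloor,\qquad m=\lambda,\qquad\theta=\lambda\lfloor1/(6\eps)\rfloor,\qquad\gamma=1/2 .
\]
The instance uses at most $\eps n(3+5/(6\eps))\le n$ vertices. Since $\theta\ge\lambda/(12\eps)$, we have $3\lambda(2\lambda/\theta)^p\le3\lambda(24\eps)^p\le\eps/2$ and $\theta^{1-p}\le1/\theta\le\eps/2$. Thus
\[
\OPT^p\le g\big(\theta^p+3\lambda(2\lambda)^p+\theta\big)\le(1+\eps)g\theta^p .
\]
It follows that $(1+\eps)\OPT\le(1+3\eps)\theta f(g)\le(\theta+\lambda/2)f(g)$. Lemma~\ref{lem:lower}(b) gives $\Omega(g\lambda^2)=\Omega(\eps n\lambda)$ bits.

(c) Take $g=1$, $\lambda=\lfloor n/13\rfloor$, $m=\lfloor\eps\lambda/4\rfloor$, $\theta=\lambda+m$ and $\gamma=\eps/2$. Then $\OPT\le\theta$. Also $(1-\eps)\theta\le(1-\gamma)\lambda$, so $(2-\eps)\OPT\le\theta+(1-\gamma)\lambda$. Lemma~\ref{lem:lower}(b) gives $\Omega(\gamma^2\lambda m)=\Omega(\eps^3n^2)$ bits.
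\end{proof}

\section{Matching the Bounds: Proofs of Results~\ref{res:lp} and~\ref{res:dichotomy}}

It remains to relate thinning to the norms in question.

\begin{lemma}\label{lem:sigma}
\begin{itemize}
\item[(a)] $\sigma_\kappa(\ell_p)\le\kappa^{-1/p}$.
\item[(b)] $\sigma_\kappa(\Top_k)\le n/(\kappa k)$.
\item[(c)] For any symmetric norm $F$, let $b=\varphi(F)+1$ and $w=\lceil\log_bn\rceil$. If $\kappa=b^{2m}$ for an integer $m\ge1$, then $\sigma_\kappa(F)\le w\cdot1.1^{-m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $x_{(i\kappa)}$ is the smallest entry of its block of $\kappa$ consecutive sorted entries, so $\|\Theta_\kappa x\|_p^p\le\|x\|_p^p/\kappa$. This proves (a). For (b), use
\[
\Top_k(\Theta_\kappa x)\le\|x\|_1/\kappa\le\frac n{\kappa k}\Top_k(x).
\]

For (c), put $R=b^m$, so that $\kappa=R^2$. By the definition of $\varphi$, we have $f(jb)>1.1f(j)$ whenever $jb\le n$. Split the positions of $\Theta_\kappa x$ into the intervals $[R^a,R^{a+1})$ for $a\ge0$. Interval $a$ contains a nonzero entry only if $R^{a+2}\le n$, which holds for at most $w$ values of $a$. Its entries are at most $x_{(R^{a+2})}$. So the part of $\Theta_\kappa x$ in this interval has norm at most
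\[
x_{(R^{a+2})}\,f(R^{a+1})\le1.1^{-m}\,x_{(R^{a+2})}\,f(R^{a+2})\le1.1^{-m}F(x).
\]
Sum over $a$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:lp}]
For (a), apply Theorem~\ref{thm:main} with error $\eps/2$ and $\kappa=\lceil(2c_0/\eps)^p\rceil$, and use Lemma~\ref{lem:sigma}(a). Part (b) is Theorem~\ref{thm:lower}(b).
\end{proof}

\begin{proof}[Proof of Result~\ref{res:dichotomy}]
Assume (i), so that $w\to\infty$ in Lemma~\ref{lem:sigma}(c). Choose $m=O(\log(w/\eps))$ with $c_0w\cdot1.1^{-m}\le\eps/2$. Then
\[
\log\kappa=2m\log b\le\frac{2m}{w-1}\log n=o(\log n),
\]
and Theorem~\ref{thm:main} gives (ii). Solving a proxy optimally shows that (ii) implies (iii). Theorem~\ref{thm:lower}(a), with $b=\varphi(F_n)$, shows that (iii) implies (i).

For $\Top_k$, Theorem~\ref{thm:main} and Lemma~\ref{lem:sigma}(b) with $\kappa=O(n/(\eps k))$ give a sketch of $\Ot(n^2/(\eps^4k))$ bits. For the lower bound, apply Theorem~\ref{thm:lower}(a) with $j=k$ and $b=\lfloor n/k\rfloor$. If $b<416$, the trivial bound $\Omega(n)$ suffices.
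\end{proof}

\section{The Min-Max Threshold: Proof of Result~\ref{res:minmax}}

The lower bound is Theorem~\ref{thm:lower}(c). For the upper bound, we extract from the sketch a quasi-polynomial family of sets that contains the clusters of a $(2+\eps)$-approximate solution. The family is small enough that an independent sketch can evaluate every set in it, for every vertex. Assume $\eps\le1/2$.

\paragraph{The sketch.} We store three independent parts.
\begin{enumerate}
\item A distance sketch, giving factor-$2$ estimates $\est(u,w)$ of $|N[u]\sd N[w]|$.
\item For each $i\le\log_2n$, a set $U_i$ containing each vertex independently with probability $q_i=\min\{1,c_3\log n/(\eps^22^i)\}$, where $c_3$ is a large constant. For each vertex of $U_i$ we store a $14\cdot2^i$-sparse recovery sketch of its neighborhood. We abort in the unlikely event that $|U_i|$ exceeds $2nq_i+O(\log n)$.
\item A distance sketch with accuracy $1\pm\eps$ and failure probability $\exp(-c_4\eps^{-2}\log^2n)$ per estimate, where $c_4$ is a large constant.
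\end{enumerate}
The total size is $\Ot(n/\eps^4)$ bits.

\paragraph{The family.} The family $\mathcal K$ contains all singletons, and all balls $\{u:\est(u,w)\le r\}$ with $w\in V$ and $r\in\{0,\dots,4n\}$. It also contains the following sets. Let $\lambda,s\in[n]$, and let $i=\lfloor\log_2\lambda\rfloor$. Let $S\subseteq U_i$ consist of at most $24c_3\eps^{-2}\log n$ vertices, each of degree at most $14\cdot2^i$, and let $w\in S$. Define
\begin{align*}
\widehat E(\lambda,s,S)&=\big\{u:\ n_u+s-2|N[u]\cap S|/q_i\le(1+\eps/2)\lambda\big\},\\
K(\lambda,s,S,w)&=\widehat E(\lambda,s,S)\cap\big(N[w]\cup\{u:\deg(u)>(2+\eps)\lambda\}\big),
\end{align*}
and add $K(\lambda,s,S,w)$ to $\mathcal K$. We know all degrees and the neighborhoods of the vertices of $S$, so these sets are computable from parts 1 and 2. Moreover $|\mathcal K|\le\exp(O(\eps^{-2}\log^2n))$.

\begin{lemma}\label{lem:family}
With high probability, some clustering with all its clusters in $\mathcal K$ has min-max cost at most $(2+\eps)\OPT$.
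\end{lemma}

\begin{proof}
Fix an optimal clustering, and let $\lambda=\OPT$. Call one of its clusters $C$ \emph{big} if $|C|>(1+\eps)\lambda$. Call a vertex \emph{high} if its degree exceeds $(2+\eps)\lambda$. Every high vertex lies in a big cluster. For a big $C$, let
\[
E_C=\{u:|N[u]\sd C|\le(1+\eps)\lambda\}\supseteq C .
\]
These sets are pairwise disjoint, since a vertex in $E_C\cap E_{C'}$ would give $|C|+|C'|\le2(1+\eps)\lambda$. In particular, every high vertex of $E_C$ belongs to $C$.

For each big $C$ we find a set $K_C\in\mathcal K$ such that $K_C\subseteq E_C$, $|K_C\sd C|\le\lambda$, and $K_C$ contains all high vertices of $C$. This suffices. The sets $K_C$ are disjoint, and each of their members pays at most $(1+\eps)\lambda+\lambda$. No other vertex is high, so the rest can be singletons.

Suppose first that $|C|>6\lambda$, and pick $w\in C$. Every $u\in C$ has $\est(u,w)\le4\lambda$. Every $u\notin C$ has at most $\lambda$ neighbors in $C$, so $\est(u,w)\ge|C|-2\lambda>4\lambda$. Thus $C$ is a ball, and we take $K_C=C$.

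Now suppose $|C|\le6\lambda$. Let $i=\lfloor\log_2\lambda\rfloor$ and $S=C\cap U_i$. The members of $C$ have degree at most $7\lambda\le14\cdot2^i$. By Chernoff bounds, with high probability $S$ is nonempty, it obeys the size limit above, and
\[
\big|\,|N[u]\cap S|/q_i-|N[u]\cap C|\,\big|\le\eps\lambda/4\qquad\text{for all }u\in V .
\]
Since $|N[u]\sd C|=n_u+|C|-2|N[u]\cap C|$, it follows that $C\subseteq\widehat E(\lambda,|C|,S)\subseteq E_C$. Pick $w\in S$ and let $K_C=K(\lambda,|C|,S,w)$. This set contains the high vertices of $C$ and no other high vertex. Therefore $K_C\setminus C\subseteq N[w]\setminus C$ and $C\setminus K_C\subseteq C\setminus N[w]$, which gives $|K_C\sd C|\le|N[w]\sd C|\le\lambda$.
\end{proof}

Part 3 of the sketch is independent of $\mathcal K$. By a union bound, it estimates $|N[u]\sd K|$ within $1\pm\eps$ for all $u\in V$ and all $K\in\mathcal K$. Among the partitions of $V$ into sets of $\mathcal K$, we output one of least estimated cost. By Lemma~\ref{lem:family}, its true cost is at most $(2+\eps)\frac{1+\eps}{1-\eps}\OPT$. Rescaling $\eps$ completes the proof. \qed

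\section{Sublinear Algorithms}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Use Result~\ref{res:lp}(a) with $\eps=\Theta(1/\log n)$. For fixed $p$, the sketch has $\mathrm{polylog}(n)$ bits per vertex and a seed of $O(\log^2n)$ bits. Once the sketch is in one place, we recover the proxy and run the classical algorithm on it. It remains to assemble the sketch in each model.

In a dynamic stream, we store the seed and update the sketches of both endpoints at every insertion or deletion. With $k$ machines, the coordinator sends the seed to each machine and adds up the $k$ sketches it receives. In MPC with $k\le n$ machines, we broadcast the seed and assign at most $\lceil n/k\rceil$ vertices to each machine. Every machine sends its partial sketch of each vertex to the owner of that vertex. The owners add what they receive and forward the sums to one machine. Each machine sends and receives $\Ot(n)$ bits per round.
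\end{proof}

\end{document}
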